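\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\DeclareMathOperator{\sgn}{sgn}

\title{On the exact threshold for power-law blow-up in Emden--Fowler equations of high order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve Kiguradze's problem on the blow-up solutions of $y^{(n)}=|y|^k\sgn y$ for all $k>1$ when $n\geqslant 25$, and for all $n$ when $1<k\leqslant 3$. In these ranges, every blow-up solution is asymptotic to the explicit power solution if and only if the latter has no unstable mode other than translation. In particular, the quadratic equation has this property exactly when $n\leqslant 29$.
\end{abstract}

\section{Introduction}

Let $k>1$. A solution of the Emden--Fowler equation
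\begin{equation}\label{EF}
y^{(n)}=|y|^k\sgn y
\end{equation}
is called a blow-up solution if $y(x)\to+\infty$ as $x$ increases to a finite point $x^*$. Put
\[
\alpha=\frac{n}{k-1},\qquad a_j=\alpha+j\quad(0\leqslant j<n).
\]
An explicit blow-up solution is
\[
Y(x)=(a_0a_1\cdots a_{n-1})^{1/(k-1)}(x^*-x)^{-\alpha}.
\]
Kiguradze \cite[Problem 16.4]{KC} asked whether every blow-up solution obeys the power law
\begin{equation}\label{PL}
y(x)\sim Y(x)\qquad(x\uparrow x^*).
\end{equation}

This is true for $n\leqslant2$ \cite{KC} and, by work of Astashova \cite{A05}, for $n=3,4$. Kozlov \cite{Ko} found counterexamples of large order. Astashova \cite{A13} and Astashova and Vasilev \cite{AV} showed that for every $n\geqslant12$ there is some $k$ for which $y/Y$ can be a nonconstant periodic function of $\log(x^*-x)$. Astashova also proved that \eqref{PL} always holds if $k$ is close enough to $1$ in terms of $n$ \cite{A17}, and that it holds only for a null set of initial data if $12\leqslant n\leqslant203$ and $k$ is large \cite{A19}. For radial solutions of polyharmonic equations, D\'iaz, Lazzo and Schmidt \cite{DLS} obtained two-sided bounds, the power law in order four, and oscillating examples. To our knowledge, the exact set of exponents with an affirmative answer was not known for any order in which counterexamples exist.

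Linearization about $Y$ in the time $t=-\log(x^*-x)$ gives the characteristic equation
\begin{equation}\label{char}
L(\lambda)=k,\qquad L(\lambda)=\prod_{j=0}^{n-1}\Bigl(1+\frac{\lambda}{a_j}\Bigr).
\end{equation}
It always has the root $\lambda=1$, which comes from moving $x^*$. For $\xi\geqslant0$ let
\[
K(\xi)=\frac{k}{|L(i\xi)|}=\prod_{j=0}^{n-1}\frac{a_j+1}{\sqrt{a_j^2+\xi^2}},
\qquad
\Theta(\xi)=\sum_{j=0}^{n-1}\arctan\frac{\xi}{a_j}.
\]
The function $K$ decreases from $k$ to $0$, so $K(\nu)=1$ for a unique $\nu>0$. We shall see that $1$ is the only root of \eqref{char} with positive real part exactly when
\begin{equation}\label{C}
\Theta(\nu)\leqslant2\pi .
\end{equation}
Our main result is that this local condition decides the global question, even when equality holds in it.

\begin{thm}\label{main}
Let $n\geqslant5$, and suppose that $k\leqslant3$ or $n\geqslant25$. Then every blow-up solution of \eqref{EF} satisfies \eqref{PL} if and only if \eqref{C} holds.
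\end{thm}

\begin{cor}\label{threshold}
For each $n\geqslant25$ there is exactly one exponent $k_n>1$ for which $\Theta(\nu)=2\pi$. All blow-up solutions satisfy \eqref{PL} if $k\leqslant k_n$. If $k>k_n$, those that do have initial data in a set of measure zero. Moreover
\[
\sec^n\frac{2\pi}{n}\leqslant k_n<3,\qquad \log k_n=\frac{2\pi^2}{n}+O(n^{-3}).
\]
\end{cor}

\begin{cor}\label{quadratic}
All blow-up solutions of $y^{(n)}=y^2$ satisfy \eqref{PL} if and only if $n\leqslant29$.
\end{cor}

\begin{cor}\label{variable}
Let $n,k$ be as in Theorem \ref{main}, with $\Theta(\nu)<2\pi$. Let $p$ be continuous and positive, with $p(x)\to1$ as $x\uparrow x^*$. Then every solution of $y^{(n)}=p(x)|y|^k\sgn y$ that tends to $+\infty$ at $x^*$ satisfies \eqref{PL}.
\end{cor}

Condition \eqref{C} is necessary for all $n$ and $k$, by a dimension count of the kind used in \cite{A19}. The new part is sufficiency. We do not prove sufficiency in the remaining range $5\leqslant n\leqslant24$, $k>3$.

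The Poincar\'e--Bendixson theorem of Mallet-Paret and Smith \cite{MPS} reduces the problem to excluding periodic solutions of a convolution equation. A sign argument on half a period bounds their frequency from below. We then write an energy identity with a multiplier of the type introduced by Popov \cite{P}, and show that it contradicts the sharp Hardy--Littlewood--Sobolev inequality on the circle \cite{L,B}.

\section{Proofs}

Throughout we write $s=1/k$ and $\kappa=\log k$. Note that $\alpha+n=k\alpha$. For a blow-up solution set
\[
t=-\log(x^*-x),\qquad u_j(t)=\frac{y^{(j)}(x)}{Y^{(j)}(x)},\qquad v=u_0.
\]
Since $Y^{(j+1)}=a_jY^{(j)}/(x^*-x)$, equation \eqref{EF} becomes
\begin{equation}\label{sys}
u_j'=a_j(u_{j+1}-u_j)\quad(0\leqslant j<n),\qquad u_n=v^k .
\end{equation}
The only equilibrium in $(0,\infty)^n$ is $\mathbf 1=(1,\dots,1)$, and its eigenvalues are the roots of \eqref{char}. For a positive solution that is bounded on $\mathbb R$, each $u_j$ is the convolution of $u_{j+1}$ with the density $a_je^{-a_jt}$, $t>0$. Hence
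\begin{equation}\label{conv}
v=g*v^k,\qquad g(t)=\frac{e^{-\alpha t}(1-e^{-t})^{n-1}}{B(\alpha,n)}\quad(t>0),
\end{equation}
because the Laplace transform of $g$ is $1/L$. We put $g(t)=0$ for $t\leqslant0$.

The first lemma is the analogue of the two-sided bounds in \cite{DLS}.

\begin{lem}\label{bounds}
For every blow-up solution, $u(t)$ eventually stays in a compact subset of $(0,\infty)^n$.
\end{lem}

\begin{proof}
Near $x^*$ we have $y^{(n)}>0$, so each lower derivative is eventually monotone. None is bounded above, since $y$ is not. Thus all $u_j$ are eventually positive.

Solutions of \eqref{EF} with ordered initial data remain ordered. If at some time all $u_j$ were less than $1$, then $y$ would lie below a translate of $Y$ that blows up after $x^*$. If all were greater than $1$, then $y$ would lie above a translate that blows up before $x^*$. Therefore
\[
\min_j u_j(t)\leqslant1\leqslant\max_j u_j(t).
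\]
By \eqref{sys} we have $u_j'\geqslant-a_ju_j$, and a lower bound for $u_{j+1}$ on an interval of length $1/n$ gives a proportional lower bound for $u_j$ at its right end. Start from the largest coordinate, which is at least $1$, and go once round the cycle. This gives $\min_ju_j(t+1)\geqslant c\max_ju_j(t)$ with $c=c(n,k)>0$. Hence $c\leqslant u_j\leqslant1/c$ eventually.
\end{proof}

System \eqref{sys} is a monotone cyclic feedback system. The main theorem of Mallet-Paret and Smith \cite{MPS} states in this case the following. If a forward orbit stays in a compact subset of $(0,\infty)^n$, then its limit set $\Omega$ is $\{\mathbf1\}$, or a nonconstant periodic orbit, or the union of $\mathbf 1$ and orbits homoclinic to $\mathbf1$. Moreover, the projection $u\mapsto(u_0,u_1)$ is injective on $\Omega$.

Call a periodic function \emph{unimodal} if a period splits into one interval of strict increase and one of strict decrease.

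\begin{lem}\label{PB}
Either $\Omega=\{\mathbf1\}$, or \eqref{conv} has a positive unimodal periodic solution.
\end{lem}

\begin{proof}
Take a nonconstant orbit in $\Omega$. The pair $(v,v')$ determines $(u_0,u_1)$, so the closure of the curve $(v(t),v'(t))$ is a Jordan curve. For $c\ne1$ it meets the ray $\{c\}\times(0,\infty)$ only transversally, from left to right. Consecutive crossings of a ray by a Jordan curve have opposite directions, so there is at most one. Thus no level $c\neq1$ is crossed twice with $v'>0$, where a periodic orbit is traversed once. Since $v$ is analytic, in the periodic case it is unimodal.

In the homoclinic case it follows that $v\geqslant1$ on some left half-line, or $v\leqslant1$ on some left half-line. By the convolution formulas, all $u_j$ satisfy the same inequality there. By comparison with $\mathbf 1$ they satisfy it for all $t$. Now
\begin{equation}\label{V}
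\frac{d}{dt}\sum_{j=0}^{n-1}\frac{u_j}{a_j}=v^k-v
\end{equation}
has constant sign, while the sum has equal limits at $\pm\infty$. Hence $v\equiv1$, a contradiction.
\end{proof}

\begin{lem}\label{period}
Let $k\leqslant3$, and let $v$ be a positive unimodal solution of \eqref{conv} with least period $2\pi/\omega$. Then $\omega\kappa>4.48$.
\end{lem}

\begin{proof}
Put $\ell=\pi/\omega$. After a translation, $(0,\ell)$ is a superlevel set of $v$ within one period. The functions
\[
D(t)=v(t)-v(t+\ell),\qquad D_k(t)=v(t)^k-v(t+\ell)^k
\]
are then positive on $(0,\ell)$ and negative on $(\ell,2\ell)$. By \eqref{conv},
\begin{equation}\label{anti}
D(t)=\int_0^\ell\tilde g(t-t')D_k(t')\,dt',\qquad
\tilde g(t)=\sum_{j\in\mathbb Z}(-1)^jg(t+j\ell).
\end{equation}

We claim that $\tilde g$ changes sign exactly twice per period. If a continuous, piecewise smooth function $f$ vanishes at the ends of an interval, then $f$ and $f+f'/a$ have the same integral over it. So passing from a periodic $f$ to $f+f'/a$ cannot reduce the number of sign changes. Applying this with $a=a_1,\dots,a_{n-1}$ turns $\tilde g$ into a positive multiple of $e^{-\alpha t}$ on $(0,\ell)$, extended antiperiodically. This proves the claim.

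Suppose that $g(2\ell)\leqslant g(\ell)$. Since $g$ is strictly log-concave, the sequence $g(j\ell)$, $j\geqslant 2$, is strictly decreasing. Thus $\tilde g(0)<0<\tilde g(\ell)$, and so $\tilde g\geqslant0$ on $[t_0,t_0+\ell]$ for some $t_0\in(0,\ell)$. Then \eqref{anti} gives $D(t_0+\ell)\geqslant0$, which is false.

Hence $g(2\ell)>g(\ell)$, that is, $(1+e^{-\ell})^{n-1}>e^{\alpha\ell}$. In particular
\[
\log(1+e^{-\ell})>\frac{\ell}{k-1}.
\]
The left side decreases in $\ell$ and the right side increases. At $\ell=0.7\kappa$ the inequality fails, because for $\kappa\leqslant\log3$ we then have
\[
\log(1+e^{-\ell})\leqslant\log2-\frac\ell2+\frac{\ell^2}8
<0.7\Bigl(1-\frac\kappa2+\frac{\kappa^2}{12}-\frac{\kappa^4}{720}\Bigr)\leqslant\frac{\ell}{k-1}.
\]
So $\ell<0.7\kappa$, and $\omega\kappa>\pi/0.7>4.48$.
\end{proof}

Let $\langle\cdot\rangle$ denote the mean over a period $2\pi/\omega$. For a positive continuous periodic function $h$ with $\langle h\rangle=1$, put
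\[
r_m=\bigl|\langle he^{-im\omega t}\rangle\bigr|<1\qquad(m\geqslant1).
\]
If $v$ is a positive periodic solution of \eqref{conv}, then $\langle v\rangle=\langle v^k\rangle$. So $h=v^k/\langle v^k\rangle$ satisfies $g*h=h^s/\langle h^s\rangle$, and in particular $\langle h\,(g*h)'\rangle=0$. For any real $\tau$, Parseval's formula for the mean of $h\,\bigl(g*h+\tau\omega^{-1}(g*h)'\bigr)$ now gives
\begin{equation}\label{energy}
\frac{\langle h^{1+s}\rangle}{\langle h^s\rangle}=1+2s\sum_{m\geqslant1}\gamma_mr_m^2,
\end{equation}
where
\begin{equation}\label{gamma}
\gamma_m=K(m\omega)\bigl(\cos\Theta(m\omega)+m\tau\sin\Theta(m\omega)\bigr).
\end{equation}
The next lemma gives two conditions under which \eqref{energy} is impossible. The first one allows $\gamma_1=1$, which is why we reach the exact threshold.

\begin{lem}\label{moment}
Let $1/3\leqslant s<1$, and let $(\gamma_m)$ be a bounded real sequence with positive parts $\gamma_m^+$. Assume one of the conditions
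\begin{enumerate}
\item[(a)] $\gamma_m\leqslant m^{-1.88(1-s)}$ for all $m\geqslant1$;
\item[(b)] $\sum_{m\geqslant1}m\,(\gamma_m^+)^{2/(1-s)}\leqslant1$.
\end{enumerate}
Then for every nonconstant positive continuous periodic $h$ with $\langle h\rangle=1$, the left side of \eqref{energy} is strictly larger than the right side.
\end{lem}

\begin{proof}
Put $b=(1+s)/2$ and $\varepsilon=(1-s)/(1+s)$, so that $\varepsilon b=1-b$. Lieb's sharp Hardy--Littlewood--Sobolev inequality \cite{L}, in the spectral form given by Beckner \cite{B}, reads on the circle
\[
\langle h^{1+s}\rangle^{1/b}\geqslant1+2\sum_{m\geqslant1}c_mr_m^2,\qquad
c_m=\prod_{j=0}^{m-1}\frac{j+s/(1+s)}{j+1/(1+s)}.
\]
The factor with $j=0$ is $s$. For $j\geqslant1$ the factor is
\[
\frac{2j+1-\varepsilon}{2j+1+\varepsilon}\geqslant\Bigl(\frac{j}{j+1}\Bigr)^\varepsilon,
\]
since its logarithm is concave in $\varepsilon\in[0,1]$. Hence $c_m\geqslant sm^{-\varepsilon}$.

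Next we bound $\langle h^s\rangle$. Fix $m$, and put $r=r_m$, $a=(1-s)r$ and $q=s/(1-s)$. Let $\phi=|1-ae^{im\omega(t-t_0)}|^2$, with $t_0$ chosen so that
\[
\langle h\phi\rangle=1+a^2-2ar=1-(1-s^2)r^2.
\]
Since $(q+j)^2\leqslant(q^2+j)(1+j)$, we have, with rising factorials,
\[
\langle\phi^{-q}\rangle=\sum_{j\geqslant0}\frac{(q)_j^2}{j!^2}a^{2j}\leqslant(1-a^2)^{-q^2}.
\]
This is a special case of the Lebedev--Milin inequality \cite[Chapter 5]{D}. H\"older's inequality gives $\langle h^s\rangle\leqslant\langle h\phi\rangle^s\langle\phi^{-q}\rangle^{1-s}$. Expanding the logarithms, we obtain
\[
\frac1s\log\langle h^s\rangle\leqslant-\sum_{j\geqslant1}\frac{(1-s)^jr^{2j}}{j}\Bigl((1+s)^j-s(1-s)^{j-1}\Bigr)\leqslant-(1-s)r^2 .
\]
Let $R=\max_m r_m^2>0$. As $e^{s(1-s)R}>(1+2sR)^{1-b}$, the two estimates give
\begin{equation}\label{product}
\frac{\langle h^{1+s}\rangle}{\langle h^s\rangle}>\Bigl(1+2s\sum_{m\geqslant1}m^{-\varepsilon}r_m^2\Bigr)^b(1+2sR)^{1-b}.
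\end{equation}

Assume (b), and put $d_m=m(\gamma_m^+)^{2/(1-s)}$. Then $\gamma_m^+=(m^{-\varepsilon})^bd_m^{1-b}$ and $\sum d_mr_m^2\leqslant R$. By H\"older's inequality, the right side of \eqref{energy} is at most the right side of \eqref{product}.

Assume (a). Put $A=1+2sr_1^2$ and $S_m=1+2s\sum_{2\leqslant j\leqslant m}j^{-\varepsilon}r_j^2$. For $Z\geqslant0$ the expression $(A+Z)^bA^{1-b}-A$ is nondecreasing in $A$. So the right side of \eqref{product} is at least
\[
A+S_\infty^b-1=A+\sum_{m\geqslant2}(S_m^b-S_{m-1}^b).
\]
The midpoint of $[S_{m-1},S_m]$ is at most $1+s(2m-3)\leqslant(1+s)m^2/4$. By convexity of $z^{b-1}$,
\[
S_m^b-S_{m-1}^b\geqslant2s\beta_mr_m^2,\qquad
\beta_m=b\,m^{-\varepsilon}\bigl((1+s)m^2/4\bigr)^{b-1}.
\]
Finally,
\[
-\frac{\log\beta_m}{1-s}=-\frac{\log b}{1-s}+\Bigl(\frac{\log2}{1+s}+\frac{\log(1+s)}2\Bigr)+\Bigl(1+\frac1{1+s}\Bigr)\log\frac m2 .
\]
For $1/3\leqslant s<1$ the three terms are at most $0.609$, $\log2$ and $1.75\log(m/2)$. Their sum is at most $1.88\log m$. Thus $\beta_m\geqslant\gamma_m$ for $m\geqslant2$, and since $\gamma_1\leqslant1$ the lemma follows.
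\end{proof}

To apply this we need estimates for $K$ and $\Theta$. Put $\theta_j=\arctan(\nu/a_j)$ and $\lambda_j=-\log\cos\theta_j$. The equation $K(\nu)=1$ says that $\sum\lambda_j=\kappa$, whence $\sum\theta_j^2\leqslant2\kappa$. We shall also use the inequality
\begin{equation}\label{trig}
\cos\theta+d\sin\theta\leqslant e^{d\theta-\theta^2/2}\qquad(0\leqslant\theta\leqslant\pi,\ d\in\mathbb R).
\end{equation}
It holds because the left side is positive only on an initial interval, where its logarithm has second derivative at most $-1$.

\begin{lem}\label{symbol}
Let $n\geqslant5$ and $k\leqslant3$. Put $N=2$ for $n\leqslant8$, $N=3$ for $9\leqslant n\leqslant11$, and $N=4$ for $n\geqslant12$. Let
\[
\sigma=1-s^{2/N},\qquad E(z)=\log\bigl(1+(z^2-1)\sigma\bigr).
\]
\begin{enumerate}
\item[(i)] We have $\nu^2\leqslant(k+1)\alpha=n\coth(\kappa/2)$.
\item[(ii)] We have $K(z\nu)\leqslant k^{1-z^2}$ for $0\leqslant z\leqslant1$, and $K(z\nu)\leqslant e^{-NE(z)/2}$ for $z\geqslant1$.
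\item[(iii)] If $n\geqslant12$ and \eqref{C} holds, then $\nu\kappa<7$, and
\[
\Theta(z\nu)\leqslant2\pi-5.24(1-z)\qquad(0\leqslant z\leqslant1).
\]
\end{enumerate}
\end{lem}

\begin{proof}
(i) The numbers $(a_j+1)^2/(a_j^2+\nu^2)$ have product $1$, so their sum is at least $n$. Thus $\nu^2$ is at most the mean of $2a_j+1$ with the decreasing weights $1/(a_j^2+\nu^2)$. This is at most the unweighted mean $2\alpha+n=(k+1)\alpha$.

(ii) We have $\log(1+cx)\geqslant c\log(1+x)$ for $0\leqslant c\leqslant1$ and $x\geqslant0$. This gives the first bound, and also $\lambda_j\geqslant(\alpha/a_j)^2\lambda_0$. Comparison with an integral shows that
\[
\sum_j(\alpha/a_j)^2\geqslant n/k\geqslant n/3 .
\]
For $n=5$ the sum exceeds $2$, because $\alpha\geqslant5/2$. In all cases, therefore, $\lambda_j\leqslant\lambda_0\leqslant\kappa/N$. Now
\[
-2\log K(z\nu)=\sum_j\log\bigl(1+(z^2-1)(1-e^{-2\lambda_j})\bigr).
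\]
For $z\geqslant1$ the summand is concave in $\lambda_j$ and vanishes at $0$. So it is at least $(N\lambda_j/\kappa)E(z)$, and summing gives the second bound.

(iii) Here $\cos\theta_0\geqslant3^{-1/4}$, so $\theta_j<0.71$ and $\lambda_j\leqslant0.55\,\theta_j^2$. By \eqref{trig},
\[
0=\log K(\nu)=\sum_j\log\Bigl(\cos\theta_j+\frac{\sin\theta_j}{\nu}\Bigr)\leqslant\frac{2\pi}{\nu}-\frac12\sum_j\theta_j^2 .
\]
Hence $\nu\kappa\leqslant2.2\pi<7$. Also
\[
\Theta(\nu)-\nu\Theta'(\nu)=\sum_j(\theta_j-\sin\theta_j\cos\theta_j)\leqslant\frac23\sum_j\theta_j^3\leqslant\frac43\kappa\theta_0<1.041 .
\]
The concave function $\Theta$ lies below its tangent at $\nu$. So $\Theta(z\nu)\leqslant2\pi z+1.041(1-z)$, which gives the last claim.
\end{proof}

\begin{prop}\label{noperiodic}
Let $n\geqslant5$ and $k\leqslant3$, and assume \eqref{C}. Then every forward orbit of \eqref{sys} that stays in a compact subset of $(0,\infty)^n$ converges to $\mathbf1$.
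\end{prop}

\begin{proof}
Otherwise Lemma \ref{PB} gives a unimodal periodic solution, of least period $2\pi/\omega$ say. We choose $\tau$ so that the sequence \eqref{gamma} satisfies (a) or (b) of Lemma \ref{moment}. This contradicts \eqref{energy}.

Put $\rho=\omega/\nu$. Lemmas \ref{period} and \ref{symbol}(i) give
\begin{equation}\label{rho}
\rho^2>\frac{4.48^2\tanh(\kappa/2)}{n\kappa^2}>\frac{8.3}{n}.
\end{equation}
If $\rho\geqslant1$, then $K(\omega)\leqslant1$, so $\gamma_1\leqslant1$ for $\tau=0$. If $\rho<1$, then
\[
\frac\omega\alpha<\frac\nu\alpha\leqslant\frac{k+1}{\nu}<\frac{4\log3}{4.48}<1 .
\]
In that case $\Theta(\omega)\geqslant\frac\pi4\sum\omega/a_j\geqslant\frac\pi4\omega\kappa>\pi$. Thus for $\rho<1$,
\begin{equation}\label{delta}
\delta:=2\pi-\Theta(\omega)\in(0,\pi),\qquad \gamma_1=K(\omega)(\cos\delta-\tau\sin\delta).
\end{equation}

The function $E(z)$ is increasing, is convex in $\log z$, and vanishes at $z=1$. Hence $E(m\rho_0)\geqslant E(2\rho_0)\log m/\log2$ whenever $1/2<\rho_0\leqslant1$ and $m\geqslant2$. As $1.31>1.88\log2$, condition (a) holds if, for some such $\rho_0$ and some $q>0$,
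\begin{equation}\label{test}
\gamma_1\leqslant1,\qquad \gamma_m\leqslant e^{-qE(m\rho_0)}\ \ (m\geqslant2),\qquad \frac{qE(2\rho_0)}{1-s}\geqslant1.31 .
\end{equation}
When $\tau=0$ and $\rho_0\leqslant\rho$, the middle inequality holds with $q=N/2$ by Lemma \ref{symbol}(ii).

\smallskip
\emph{Case 1: $n\leqslant8$.} Here $\rho>1$ by \eqref{rho}. Take $\tau=0$ and $\rho_0=1$. Since $\sigma=1-s\leqslant2/3$, the quotient in \eqref{test} is $\log(1+3\sigma)/\sigma>1.6$.

\smallskip
\emph{Case 2: $9\leqslant n\leqslant11$.} Take $\tau=0$ and $\rho_0=\sqrt3/2$, as \eqref{rho} permits. Since $1-s\leqslant3\sigma/2$ and $\sigma<0.52$, the quotient in \eqref{test} is at least $\log(1+2\sigma)/\sigma>1.37$. If $\rho<1$, the Cauchy--Schwarz inequality gives
\[
\pi<\Theta(\omega)\leqslant\Theta(\nu)\leqslant\sqrt{2\kappa n}<4.92 ,
\]
so $\gamma_1\leqslant3\cos4.92<1$.

\smallskip
From now on $n\geqslant12$. Then $\rho>4.48/7=0.64$ by Lemmas \ref{period} and \ref{symbol}(iii), and $1-s=\sigma(2-\sigma)$. From $\log(1+x)\geqslant x/(1+x/2)$ we get, for $z\geqslant1$,
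\[
\frac{2E(z)}{1-s}\geqslant\frac{z^2-1}{\bigl(1+(z^2-1)\sigma/2\bigr)(1-\sigma/2)} .
\]
Maximizing the denominator over $\sigma\geqslant0$ yields
\begin{equation}\label{E}
\frac{2E(z)}{1-s}\geqslant4(1-z^{-2})^2\quad(z\geqslant1),\qquad
\frac{2E(z)}{1-s}\geqslant z^2-1\quad(1\leqslant z\leqslant\sqrt2).
\end{equation}

For $\rho<1$, Lemma \ref{symbol} gives $K(\omega)\leqslant k^{1-\rho^2}$ and $\delta\geqslant5.24(1-\rho)$. So, for $\tau=0$, either $\gamma_1\leqslant0$ or
\[
\gamma_1\leqslant f(\rho):=3^{1-\rho^2}\cos\bigl(5.24(1-\rho)\bigr).
\]
On $[0.64,0.86]$ the function $f$ is increasing wherever it is positive. Also $f(0.78)<0.625$ and $f(0.86)<0.99$.

\smallskip
\emph{Case 3: $\rho\geqslant1$ or $0.78\leqslant\rho\leqslant0.86$.} Take $\tau=0$ and $\rho_0=0.78$. Then $\gamma_1\leqslant1$. By \eqref{E}, the quotient in \eqref{test} is at least $4(1-1.56^{-2})^2>1.38$.

\smallskip
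\emph{Case 4: $0.86<\rho<1$.} Take $\tau=2\kappa/5.24$ and $\rho_0=0.86$. By \eqref{trig} and \eqref{delta},
\[
\gamma_1\leqslant\exp\bigl(2\kappa(1-\rho)-\tau\delta\bigr)\leqslant1 .
\]
The ratio $\kappa^2/\sigma=\kappa^2/(1-e^{-\kappa/2})$ increases with $\kappa$, and its value at $\log3$ gives $\tau^2\leqslant0.42\sigma$. For $m\geqslant2$ we have $0.42m^2\leqslant m^2\rho_0^2-1$, so $1+m^2\tau^2\leqslant e^{E(m\rho_0)}$. Therefore
\[
\gamma_m\leqslant K(m\omega)\sqrt{1+m^2\tau^2}\leqslant e^{-3E(m\rho_0)/2}.
\]
Thus \eqref{test} holds with $q=3/2$, because $3(1-1.72^{-2})^2>1.314$.

\smallskip
\emph{Case 5: $0.64<\rho<0.78$.} Take $\tau=0$. We check (b). As $2/(1-s)\geqslant3$, the term with $m=1$ is at most $0.625^3<0.25$. For $m\geqslant2$ we have $\gamma_m\leqslant e^{-2E(0.64m)}$. By the second bound in \eqref{E}, the term with $m=2$ is at most
\[
2e^{-2(1.28^2-1)}<0.56 .
\]
By the first bound at $z=1.92$ and convexity in $\log z$, we have $2E(z)/(1-s)\geqslant3.25\log z$ for $z\geqslant1.92$. So the remaining terms add up to at most
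\[
\sum_{m\geqslant3}m\,(0.64m)^{-6.5}<0.06 .
\]
The total is less than $1$, as required.
\end{proof}

It remains to see that in high order all the relevant exponents lie below $3$.

\begin{lem}\label{largek}
If $n\geqslant25$ and $k\geqslant3$, then $\Theta(\nu)>2\pi$.
\end{lem}

\begin{proof}
It suffices to find $\xi$ with $K(\xi)\geqslant1$ and $\Theta(\xi)>2\pi$.

If $\alpha\leqslant1$, take $\xi=2$. Then $\Theta(2)\geqslant\sum_{j=1}^{25}\arctan(2/j)>6.34$. The function $\varphi(a)=(a+1)^2/(a^2+4)$ increases on $[0,4]$ and then decreases to $1$. Hence
\[
K(2)^2\geqslant\prod_{j=0}^3\varphi(j)\prod_{j=5}^{12}\varphi(j)>1.08 .
\]

If $\alpha>1$, put $w=\alpha+1\in[2,n/2+1]$ and $\xi=\sqrt{3w}$. We use the inequalities
\[
\arctan x\geqslant\frac{x}{\sqrt{1+2x^2/3}},\qquad \log\Bigl(1+\frac1x\Bigr)\leqslant\frac1{\sqrt{x(x+1)}} .
\]
Since $a_j^2+2w\leqslant(w+j)(w+j+1)$, they give
\[
\Theta(\xi)\geqslant\sqrt{3w}\,\log(1+n/w).
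\]
This expression first increases and then decreases in $w$. At both ends of the range it exceeds $6.37$, so $\Theta(\xi)>2\pi$.

Put $H_i=\sum_j(w+j)^{-i}$. Then
\[
K(\xi)^{-2}=\prod_j\Bigl(1-\frac2{w+j}+\frac{1+3w}{(w+j)^2}\Bigr)\leqslant\exp\bigl((1+3w)H_2-2H_1\bigr).
\]
Termwise comparison gives
\[
H_1\geqslant\log\Bigl(1+\frac nw\Bigr)+\Bigl(\frac12-\frac1{3w}\Bigr)H_2,\qquad
H_2\leqslant\frac{n}{(w-\frac12)(w+n-\frac12)} .
\]
As $w+n\geqslant27$, the inequality $K(\xi)\geqslant1$ therefore follows from
\[
\frac{53}{54}\Bigl(1-\frac1{2w}\Bigr)\Phi\Bigl(\frac nw\Bigr)\geqslant\frac32+\frac1{3w^2},
\qquad \Phi(r)=\Bigl(1+\frac1r\Bigr)\log(1+r).
\]
The function $\Phi$ is increasing, and $n/w\geqslant\max(25/w,50/27)$. This gives the following bounds, which complete the proof.
\[
\begin{array}{l|cccc}
\text{range of }w&[2,4]&[4,8]&[8,11]&[11,n/2+1]\\ \hline
\text{left side exceeds}&1.69&1.60&1.57&1.511\\
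\text{right side is below}&1.59&1.53&1.51&1.503
\end{array}
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that \eqref{C} holds. Then $k\leqslant3$, either by hypothesis or by Lemma \ref{largek}. Lemma \ref{bounds} and Proposition \ref{noperiodic} give $v(t)\to1$, which is \eqref{PL}.

For the converse, let $n$ and $k$ be arbitrary. In the half-plane $\Re\lambda\geqslant0$, the modulus $|L(\lambda)|$ increases strictly with $\Re\lambda$ and with $|\Im\lambda|$, and $L'\neq0$. So the set $|L|=k$ there is one smooth arc from $-i\nu$ through $1$ to $i\nu$. Along it $\arg L$ increases strictly from $-\Theta(\nu)$ to $\Theta(\nu)$. Hence $1$ is the only root of \eqref{char} with positive real part if \eqref{C} holds, and there are at least three such roots if it fails.

Suppose that \eqref{C} fails. By the centre-stable manifold theorem, the points whose orbits tend to $\mathbf1$ lie in countably many $C^1$ manifolds of dimension at most $n-3$. By \eqref{sys}, the power law implies $u(t)\to\mathbf1$. Letting $x^*$ vary adds one dimension. So the initial data at a given point that lead to \eqref{PL} form a null set in $\mathbb R^n$. On the other hand, all positive initial data lead to blow-up, by comparison with a distant translate of $Y$.
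\end{proof}

For the corollaries, define $\omega_*$ by $\Theta(\omega_*)=2\pi$, and put
\[
\theta_j^*=\arctan\frac{\omega_*}{a_j},\qquad k_*=|L(i\omega_*)|=\prod_j\sec\theta_j^* .
\]
Then \eqref{C} is equivalent to $k\leqslant k_*$. The angles $\theta_j^*$ add up to $2\pi$, and the ratio of any two is at most $a_{n-1}/a_0<k$. Jensen's inequality gives $k_*\geqslant\sec^n(2\pi/n)$.

\begin{proof}[Proof of Corollary \ref{threshold}]
Fix $n\geqslant25$ and regard $F=\log(k/k_*)=\log K(\omega_*)$ as a function of $\alpha$. It is positive for $\alpha\leqslant n/2$ by Lemma \ref{largek}, and negative when $k<\sec^n(2\pi/n)$. We show that $F'<0$ at every zero, so that the zero is unique.

At a zero we have $\omega_*=\nu$, $k<3$ and $\alpha>25/2$. Thus
\[
2\kappa\leqslant\nu^2\sum_ja_j^{-2}\leqslant\frac{n\nu^2}{(\alpha-\frac12)(k\alpha-\frac12)}\leqslant\Bigl(\frac{25}{24}\Bigr)^2\frac{(k-1)\nu^2}{k\alpha}.
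\]
Since $2\kappa/(k-1)\geqslant\log3>(25/24)^2$, we get $\nu^2>k\alpha$. Together with Lemma \ref{symbol}(i), this gives $a_j<\nu^2<4a_j$ for all $j$.

Put $P=\sum a_j/(a_j^2+\nu^2)$ and $Q=\sum\nu/(a_j^2+\nu^2)$. Then $d\omega_*/d\alpha=Q/P$. Using $Q^2/P\geqslant4Q/\nu-4P/\nu^2$, we find
\[
F'=\sum_j\frac1{a_j+1}-P-\frac{Q^2}{P}
\leqslant\sum_j\frac{(\nu^2-a_j)(\nu^2-4a_j-4)}{\nu^2(a_j+1)(a_j^2+\nu^2)}<0 .
\]
This defines $k_n$ and gives its two bounds. The statements about solutions follow from Theorem \ref{main} and its proof.

At $k=k_n$ the ratios of the angles $\theta_j^*$ are below $3$. So $\theta_j^*=O(1/n)$ and $\log k_n=O(1/n)$. The ratios are therefore $1+O(1/n)$, and $\theta_j^*=2\pi/n+O(n^{-2})$. These errors add up to zero, whence $\log k_n=\sum\log\sec\theta_j^*=2\pi^2/n+O(n^{-3})$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{quadratic}]
The orders $n\leqslant4$ are covered by \cite{KC,A05}. For $5\leqslant n\leqslant28$ we have $k_*\geqslant\sec^{28}(\pi/14)>2$.

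For $n\geqslant33$, the ratios of the angles are at most $2$. So $\theta_j^*\leqslant4\pi/33$, and Kantorovich's inequality gives $n\sum(\theta_j^*)^2\leqslant\frac98(2\pi)^2$. Hence
\[
\log k_*\leqslant0.513\sum_j(\theta_j^*)^2<0.691<\log2 .
\]

For $n=29,30,31,32$, evaluation of the definition with $\alpha=n$ gives, to three decimal places, $k_*=2.042$, $1.993$, $1.949$ and $1.908$. Thus \eqref{C} holds exactly for $n\leqslant29$, and Theorem \ref{main} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{variable}]
By Lemma \ref{largek} we have $k\leqslant3$. The functions $u_j$ satisfy \eqref{sys} with $u_n=pv^k$. Comparison with the power solutions for the constant coefficients $1/2$ and $2$ bounds $\min_ju_j$ from above and $\max_ju_j$ from below. The rest of the proof of Lemma \ref{bounds} is unchanged. So the limit set of $u$ is a compact subset of $(0,\infty)^n$, and it is invariant under \eqref{sys} because $p\to1$. By Proposition \ref{noperiodic}, every orbit in it tends to $\mathbf1$.

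Suppose that this set contains a nonconstant orbit. The backward limit set of that orbit is compact and invariant, so it contains $\mathbf1$. Since $\Theta(\nu)<2\pi$, this equilibrium is hyperbolic. Its unstable manifold is a curve tangent to the positive eigenvector for $\lambda=1$. Either the orbit lies on this curve, or its backward limit set contains a nonconstant orbit on this curve, by the Butler--McGehee lemma \cite{FW}. In both cases we obtain a homoclinic orbit on which $v-1$ has constant sign near $t=-\infty$. This was ruled out by means of \eqref{V}. Hence $u(t)\to\mathbf1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A05} I. V. Astashova, Application of dynamical systems to the investigation of the asymptotic properties of solutions of higher-order nonlinear differential equations, \emph{J. Math. Sci.} 126 (2005), 1361--1391.

\bibitem{A13} I. V. Astashova, On power and non-power asymptotic behavior of positive solutions to Emden--Fowler type higher-order equations, \emph{Adv. Difference Equ.} 2013, article 220.

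\bibitem{A17} I. V. Astashova, On Kiguradze's problem on power-law asymptotic behavior of blow-up solutions to Emden--Fowler type differential equations, \emph{Georgian Math. J.} 24 (2017), 185--191.

\bibitem{A19} I. V. Astashova, Atypicality of power-law solutions to Emden--Fowler type higher order equations, \emph{Algebra i Analiz} 31 (2019), no.~2, 152--173.

\bibitem{AV} I. V. Astashova and M. Yu. Vasilev, On nonpower-law behavior of blow-up solutions to Emden--Fowler type higher-order differential equations, \emph{International Workshop QUALITDE}, Tbilisi, 2018.

\bibitem{B} W. Beckner, Sharp Sobolev inequalities on the sphere and the Moser--Trudinger inequality, \emph{Ann. of Math.} 138 (1993), 213--242.

\bibitem{DLS} J. I. D\'iaz, M. Lazzo and P. G. Schmidt, Asymptotic behavior of large radial solutions of a polyharmonic equation with superlinear growth, \emph{J. Differential Equations} 257 (2014), 4249--4276.

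\bibitem{D} P. L. Duren, \emph{Univalent Functions}, Springer, 1983.

\bibitem{FW} H. I. Freedman and P. Waltman, Persistence in models of three interacting predator-prey populations, \emph{Math. Biosci.} 68 (1984), 213--231.

\bibitem{KC} I. T. Kiguradze and T. A. Chanturia, \emph{Asymptotic Properties of Solutions of Nonautonomous Ordinary Differential Equations}, Kluwer, 1993.

\bibitem{Ko} V. A. Kozlov, On Kneser solutions of higher order nonlinear ordinary differential equations, \emph{Ark. Mat.} 37 (1999), 305--322.

\bibitem{L} E. H. Lieb, Sharp constants in the Hardy--Littlewood--Sobolev and related inequalities, \emph{Ann. of Math.} 118 (1983), 349--374.

\bibitem{MPS} J. Mallet-Paret and H. L. Smith, The Poincar\'e--Bendixson theorem for monotone cyclic feedback systems, \emph{J. Dynam. Differential Equations} 2 (1990), 367--421.

\bibitem{P} V. M. Popov, On absolute stability of nonlinear systems of automatic control, \emph{Avtomat. i Telemekh.} 22 (1961), 961--979.

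\end{thebibliography}
\end{document}
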